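# Pairwise Deliberation Breaks the Distortion-3 Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

No deterministic voting rule that sees only individual rankings has metric distortion below 3. Goel, Goyal and Munagala showed that deliberation in groups of three breaks this barrier. Whether groups of two can do so was open: the best known bound, due to Munagala, Ye and Zhang, is exactly 3.

We give a deterministic polynomial-time rule that uses only two-person deliberations and has distortion at most $(1+\sqrt{17})/2<2.562$, for any number of candidates. The rule distinguishes two ways of winning a pairwise contest and applies a king theorem for two-coloured tournaments. The proof can be checked by hand.

We also determine the optimal distortion for groups of size at most $k$, up to $O(k^{-2})$. It is $1+2/k$ for deterministic rules and $1+1/k$ for randomized rules.

## 1. Introduction

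### 1.1 The model

A set $V$ of $n$ voters and a set $C$ of $m$ candidates lie in an unknown pseudometric space with distance $d$. The social cost of a candidate $c$ is
$$\mathrm{SC}(c)=\frac1n\sum_{v\in V}d(v,c).$$

We use the averaging model of deliberation [8, 13]. A *group* is a nonempty multiset of voters. A group $g$ that deliberates between candidates $p$ and $q$ chooses one of them. It can choose $p$ only if
$$\sum_{v\in g}d(v,p)\le \sum_{v\in g}d(v,q).$$
Ties are broken arbitrarily.

The *$k$-transcript* lists the choice of every group of size at most $k$ on every pair of candidates. A pseudometric is *consistent* with a transcript if it satisfies all the corresponding inequalities.

A rule maps a $k$-transcript to a candidate, or to a lottery over candidates. Its *distortion* is the supremum, over all transcripts and consistent pseudometrics, of its (expected) social cost divided by the minimum social cost. Write $\mathrm{Det}_k$ and $\mathrm{Rand}_k$ for the optimal distortion of deterministic and randomized rules, with $n$ and $m$ unrestricted.

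For $k=2$, a voter paired with herself simply reports her own preference. The input therefore consists of individual preferences and the outcomes of two-person deliberations. This is the input model of the open problem in [13, Section 7].

### 1.2 Previous results

**Without deliberation**, the optimal deterministic distortion is 3. The lower bound is due to Anshelevich et al. [2] and the upper bound to Gkatzelis, Halpern and Shah [7]. The optimal randomized distortion lies between 2.1126 [4] and 2.1248 [3]. For deterministic rules that see only pairwise vote counts, the optimum lies between 3.1828 and $1+2\sqrt2$ [10], following earlier bounds in [12, 5].

**Goel, Goyal and Munagala [8]** asked whether small-group deliberation can beat these barriers. They obtained distortion $3+\sqrt2$ for pairs, 2.78 for triples, and $1+\Theta(1/k)$ for groups of size $k$.

**Munagala, Ye and Zhang [13]** improved the bound for pairs to 3, and showed that no choice of parameters in their protocol does better. They also proved $\mathrm{Det}_2\ge2$, and posed the gap between 2 and 3 as their first open problem.

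It was thus unknown whether two-person deliberation gives deterministic rules any worst-case advantage over ordinary ranked ballots.

### 1.3 New results

**Theorem 1.** There is a deterministic rule that uses only the 2-transcript, runs in time $O(m^2n^2+m^3)$, and has distortion at most
$$D:=\frac{1+\sqrt{17}}2=2.5615\ldots$$

Pairs therefore suffice to beat every deterministic ranking-based rule. The bound is also below the bound of 2.78 previously known for triples.

The rule does not need the whole electorate. With high probability, a sample of $O(\varepsilon^{-2}\log m)$ voters gives distortion $D+\varepsilon$ (Corollary 7).

**Theorem 2.** For every $k\ge3$,
$$1+\frac2{k+2}\le \mathrm{Det}_k\le 1+\frac2{k-2},
\qquad
1+\frac1{k+2}\le \mathrm{Rand}_k\le 1+\frac1{k-2}.$$

This determines the leading constants and shows that randomization asymptotically halves the excess cost. It also gives $\mathrm{Rand}_3\le 2$ and $\mathrm{Det}_4\le2$, both below the lower bound for randomized ranking-based rules.

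The upper bounds in Theorem 2 use the full transcript, whereas the protocol of [8] uses only outcome frequencies of randomly drawn groups. The lower bounds apply to both kinds of rule.

We do not determine $\mathrm{Det}_2$ exactly. It remains between 2 and $D$.

### 1.4 The idea behind Theorem 1

The rules of [8, 13] summarize each contest between two candidates by one number. They then choose a candidate that reaches every other by at most two wins. But a candidate can win a contest in two different ways: through a minority with *intense* preferences, or through *broad* but possibly lukewarm support.

The order of these two kinds of win along a path matters. Put candidates $a,b,c$ at the points $0,1,2$ of a line, with a large majority of voters at $b$ and the rest at $c$. With suitable tie-breaking, $a$ has a broad win over $c$, and $c$ has an intense win over $b$. Yet $a$ is much worse than $b$.

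We show that the pattern "broad, then intense" can always be avoided (Section 2). Each of the other three patterns certifies distortion $D$ (Sections 3 and 4).

## 2. The rule

Let $\kappa=(\sqrt{17}-1)/4\approx0.781$, so that
$$2\kappa^2+\kappa=2,\qquad D=1+2\kappa .$$
Define weights and thresholds by
$$w=(w_1,\dots,w_7)=(\kappa,\,1,\,\kappa,\,2\kappa^2,\,\kappa,\,1,\,\kappa),\qquad
W=\sum_{i=1}^7 w_i,\qquad \theta_i=\frac{w_1+\dots+w_i}{W}.$$
Then $\theta_0=0$, $\theta_7=1$ and $\theta_{7-i}=1-\theta_i$. Numerically,
$$(\theta_1,\dots,\theta_6)\approx(0.123,\ 0.281,\ 0.404,\ 0.596,\ 0.719,\ 0.877).$$

For distinct candidates $p,q$ and $1\le i,j\le6$, consider the following test.

> $T_{ij}(p,q)$: at least $\theta_i n$ voters $u$ each have at least $\theta_j n$ partners $v\in V$ such that the pair $\{u,v\}$ chooses $p$ over $q$. The partner $v=u$ is allowed.

We say that:

- $p$ **intensely beats** $q$ if $T_{26}(p,q)$ holds.
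- $p$ **broadly beats** $q$ if $T_{51}(p,q)$ holds, and at least one of $T_{34}(p,q)$ and $T_{43}(p,q)$ holds.

Write $p\to q$ if $p$ beats $q$ in either sense. A win may be of both kinds, and two candidates may beat each other.

**Lemma 3.** For any distinct $p,q$, we have $p\to q$ or $q\to p$.

*Proof.* Suppose $T_{ij}(p,q)$ fails. Then more than $(1-\theta_i)n$ voters each have more than $(1-\theta_j)n$ partners with whom they choose $q$. So $T_{7-i,7-j}(q,p)$ holds.

Consequently, if neither candidate intensely beats the other, both $T_{51}(p,q)$ and $T_{51}(q,p)$ hold. Also, one of $T_{34}(p,q)$ and $T_{43}(q,p)$ holds. So one of the two candidates broadly beats the other. ∎

Call a path $a\to c\to b$ **admissible** if its first win is intense or its second win is broad. Say that $a$ **reaches** $b$ if $a\to b$ or there is an admissible path $a\to c\to b$.

> **The rule.** Output the first candidate, in a fixed order, that reaches every other candidate.

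**Lemma 4 (two-coloured kings).** Such a candidate exists.

*Proof.* Suppose not. Starting from any candidate, repeatedly move to another candidate that the current one does not reach. This produces a cycle of distinct candidates $a_0,\dots,a_{L-1}$, with $L\ge2$ and indices modulo $L$, in which no $a_i$ reaches $a_{i+1}$.

In particular $a_i\not\to a_{i+1}$, so $a_{i+1}\to a_i$ by Lemma 3.

Let $\ell\in\{1,\dots,L-1\}$ be the smallest number such that $a_i\to a_{i+\ell}$ for some $i$. It exists because $L-1$ qualifies, and it is at least 2. Fix such an $i$. The minimality of $\ell$ and Lemma 3 give
$$a_{i+\ell}\to a_{i+1}\qquad\text{and}\qquad a_{i+\ell-1}\to a_i .$$

If the win $a_i\to a_{i+\ell}$ is intense, then $a_i\to a_{i+\ell}\to a_{i+1}$ is admissible. If it is broad, then $a_{i+\ell-1}\to a_i\to a_{i+\ell}$ is admissible. In both cases some candidate reaches its successor on the cycle, a contradiction. ∎

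Lemma 4 uses only Lemma 3, so it holds in every tournament with two-coloured arcs. It strengthens Landau's theorem that every tournament has a king [9]. Related results concern monochromatic paths of unbounded length [14] and paths through two different tournaments [1]. Arguing from a cycle of failures is standard in this area [12, 5, 10].

The tests take $O(m^2n^2)$ time in total, and finding the winner takes $O(m^3)$ more. It remains to show that $\mathrm{SC}(a)\le D\cdot\mathrm{SC}(b)$ whenever $a$ reaches $b$.

## 3. Reduction to seven weighted voters

Fix a consistent pseudometric and candidates $a,c,b$, where $c=a$ is allowed. Put
$$\alpha=d(a,c),\qquad \beta=d(c,b),\qquad\gamma=d(a,b),$$
$$X_v=d(v,a)-d(v,c),\qquad Y_v=d(v,c)-d(v,b).$$
Then $|X_v|\le\alpha$, $|Y_v|\le\beta$ and $|X_v+Y_v|\le\gamma$. Define
$$F(x,y)=\tfrac12\max\{\alpha-x-2y,\ \ \beta-y,\ \ \gamma-x-y\}.$$
The three triangle inequalities
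$$d(v,a)+d(v,c)\ge\alpha,\qquad d(v,c)+d(v,b)\ge\beta,\qquad d(v,a)+d(v,b)\ge\gamma$$
say exactly that
$$d(v,b)\ge F(X_v,Y_v).\tag{1}$$

**Proposition 5.** Suppose that $a\to c\to b$ is admissible, or that $c=a$ and $a\to b$. Then
$$\frac1n\sum_{v\in V}\bigl(X_v+Y_v-2\kappa F(X_v,Y_v)\bigr)\le0.\tag{2}$$

Together, (1) and (2) give $\mathrm{SC}(a)-\mathrm{SC}(b)\le2\kappa\,\mathrm{SC}(b)$. So Proposition 5 implies Theorem 1.

The first step in its proof is the rearrangement and averaging technique of Munagala, Ye and Zhang [13]. We prove the version we need.

**Lemma 6.** There are reals $x_1\le\dots\le x_7$ and $y_1\ge\dots\ge y_7$ with the following properties.

1. For every $i$, we have $x_i\le\alpha$, $y_i\le\beta$ and $x_i+y_i\le\gamma$.
2. The left side of (2) is at most $G/W$, where
$$G=\sum_{i=1}^7w_i\bigl(x_i+y_i-2\kappa F(x_i,y_i)\bigr).$$
3. $T_{ij}(a,c)$ implies $x_i+x_j\le0$, and $T_{ij}(c,b)$ implies $y_{8-i}+y_{8-j}\le0$. If $c=a$, then every $x_i$ is zero.

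*Proof.* We first show that for $x\le x'$ and $y\le y'$,
$$F(x,y')+F(x',y)\le F(x,y)+F(x',y').\tag{3}$$
The function $F$ is a maximum of three affine functions whose gradients are totally ordered coordinatewise. Let $f$ and $g$ be affine pieces attaining the maximum at $(x,y')$ and $(x',y)$, respectively.

- If $\nabla f\le\nabla g$, the left side of (3) is at most $f(x,y)+g(x',y')$.
- If $\nabla g\le\nabla f$, it is at most $g(x,y)+f(x',y')$.

Either bound gives (3).

Now number the voters so that $X$ is nondecreasing. Sort the entries of $Y$ into nonincreasing order by repeatedly swapping $Y_u$ and $Y_v$ when $u<v$ and $Y_u<Y_v$. By (3), a swap does not increase $\sum_vF(X_v,Y_v)$. It also preserves the bound $|X_v+Y_v|\le\gamma$, because the two new sums lie between the two old sums.

View the sorted sequences as step functions on $(0,1]$, with steps of length $1/n$. Let $x_i$ and $y_i$ be their averages over $(\theta_{i-1},\theta_i]$. These averages are monotone in $i$ and satisfy property 1. Since $F$ is convex, Jensen's inequality gives property 2.

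For property 3, note that $x_i$ is at most the $\lceil\theta_in\rceil$-th smallest entry of $X$. So every set of at least $\theta_in$ voters contains a voter $u$ with $X_u\ge x_i$.

If $T_{ij}(a,c)$ holds, apply this observation twice. We get a pair $\{u,v\}$ that chooses $a$ over $c$, with $X_u\ge x_i$ and $X_v\ge x_j$. Hence $x_i+x_j\le X_u+X_v\le0$.

Because $w$ is symmetric, $y_{8-i}$ is at most the $\lceil\theta_in\rceil$-th smallest entry of $Y$. The same argument, applied to the original vector $Y$, gives the claim for $T_{ij}(c,b)$. Finally, $c=a$ gives $X=0$. ∎

## 4. Proof of Proposition 5

We must show that $G\le0$. By Lemma 6, the wins give the following constraints.

| | intense | broad |
|---|---|---|
| $a\to c$ | $x_2+x_6\le0$ | $x_1+x_5\le0$ and $x_3+x_4\le0$ |
| $c\to b$ | $y_2+y_6\le0$ | $y_3+y_7\le0$ and $y_4+y_5\le0$ |

When $c=a$, the intense constraint on $x$ holds trivially. So there are three cases: intense–intense, intense–broad and broad–broad.

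Put $t=\kappa+\kappa^2$. The relation $2\kappa^2+\kappa=2$ gives
$$t=2-\kappa^2,\qquad \kappa w=(\kappa^2,\ \kappa,\ \kappa^2,\ 2\kappa-\kappa^2,\ \kappa^2,\ \kappa,\ \kappa^2).$$
For checking signs, $\kappa\approx0.781$ and $\kappa^2\approx0.610$.

Let $\lambda,\mu,\nu\in\mathbb R_{\ge0}^7$ satisfy $\lambda+\mu+\nu\le\kappa w$ coordinatewise. Since $y_i\le\beta$, we have $F(x_i,y_i)\ge0$. Therefore
$$2\kappa w_iF(x_i,y_i)\ge\lambda_i(\alpha-x_i-2y_i)+\mu_i(\beta-y_i)+\nu_i(\gamma-x_i-y_i).$$
Summing over $i$ gives
$$G\le P\cdot x+Q\cdot y-\alpha\sum_i\lambda_i-\beta\sum_i\mu_i-\gamma\sum_i\nu_i,\tag{4}$$
where
$$P=w+\lambda+\nu,\qquad Q=w+2\lambda+\mu+\nu.$$

In each case we list $\lambda,\mu,\nu$ and the resulting $P,Q$. We then eliminate $\alpha,\beta,\gamma$ from (4) using property 1 of Lemma 6.

### Case 1: intense, then intense

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
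| $\lambda$ | 0 | 0 | 0 | 0 | 0 | $\kappa$ | 0 |
| $\mu$ | 0 | 0 | 0 | $\kappa$ | 0 | 0 | $\kappa^2$ |
| $\nu$ | $\kappa^2$ | $\kappa$ | 0 | 0 | 0 | 0 | 0 |
| $P$ | $t$ | $1+\kappa$ | $\kappa$ | $2\kappa^2$ | $\kappa$ | $1+\kappa$ | $\kappa$ |
| $Q$ | $t$ | $1+\kappa$ | $\kappa$ | $2$ | $\kappa$ | $1+2\kappa$ | $t$ |

The amount subtracted in (4) is
$$\kappa\alpha+t\beta+t\gamma\ \ge\ \kappa x_7+ty_1+\kappa(x_3+y_3)+\kappa^2(x_4+y_4).$$
Hence
$$\begin{aligned}G\le{}&\bigl[tx_1+(1+\kappa)x_2+\kappa^2x_4+\kappa x_5+(1+\kappa)x_6\bigr]\\&+\bigl[(1+\kappa)y_2+ty_4+\kappa y_5+(1+2\kappa)y_6+ty_7\bigr].\end{aligned}$$
Using $x_1\le x_2$, $\ x_4,x_5\le x_6$, $\ y_4,y_5\le y_2$ and $y_7\le y_6$, we obtain
$$G\le(1+\kappa+t)(x_2+x_6)+(1+2\kappa+t)(y_2+y_6)\le0 .$$

### Case 2: intense, then broad

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\lambda$ | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
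| $\mu$ | 0 | 0 | $1-\kappa$ | $2\kappa-\kappa^2$ | $\kappa^2$ | $\kappa$ | $\kappa^2$ |
| $\nu$ | $\kappa^2$ | $\kappa$ | 0 | 0 | 0 | 0 | 0 |
| $P$ | $t$ | $1+\kappa$ | $\kappa$ | $2\kappa^2$ | $\kappa$ | $1$ | $\kappa$ |
| $Q$ | $t$ | $1+\kappa$ | $1$ | $t+\kappa$ | $t$ | $1+\kappa$ | $t$ |

The amount subtracted in (4) is
$$(t+1+\kappa)\beta+t\gamma\ \ge\ ty_1+(1+\kappa)y_2+\kappa^2(x_3+y_3)+\kappa(x_7+y_7).$$
Hence
$$\begin{aligned}G\le{}&\bigl[tx_1+(1+\kappa)x_2+(\kappa-\kappa^2)x_3+2\kappa^2x_4+\kappa x_5+x_6\bigr]\\&+\bigl[(1-\kappa^2)y_3+(t+\kappa)y_4+ty_5+(1+\kappa)y_6+\kappa^2y_7\bigr].\end{aligned}$$
By monotonicity, the first bracket is at most $(1+\kappa)^2(x_2+x_6)\le0$. The second bracket equals
$$(1-\kappa^2)(y_3+y_7)+t(y_4+y_5)+\kappa(y_4+y_6)+y_6+(2\kappa^2-1)y_7 .$$
Every term is nonpositive, because $y_3+y_7\le0$ and $y_7\le y_6\le y_5\le(y_4+y_5)/2\le0$.

### Case 3: broad, then broad

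| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\lambda$ | 0 | 0 | 0 | $\kappa-\kappa^2$ | $\kappa^2$ | 0 | 0 |
| $\mu$ | 0 | 0 | $\kappa^2$ | $\kappa$ | 0 | $\kappa$ | $\kappa^2$ |
| $\nu$ | $\kappa^2$ | $1-\kappa^2$ | 0 | 0 | 0 | 0 | 0 |
| $P$ | $t$ | $t$ | $\kappa$ | $t$ | $t$ | $1$ | $\kappa$ |
| $Q$ | $t$ | $t$ | $t$ | $3\kappa$ | $2$ | $1+\kappa$ | $t$ |

The amount subtracted in (4) is
$$\kappa\alpha+2t\beta+\gamma\ \ge\ \kappa x_7+t(y_1+y_2)+(x_6+y_6).$$
Hence
$$G\le\bigl[t(x_1+x_5)+t(x_2+x_4)+\kappa x_3\bigr]+\bigl[t(y_3+y_7)+3\kappa y_4+2y_5+\kappa y_6\bigr].$$
The first bracket is nonpositive, because $x_1+x_5\le0$ and $x_2\le x_3\le(x_3+x_4)/2\le0$. Since $y_6\le y_5\le(y_4+y_5)/2\le0$, the second bracket is at most
$$t(y_3+y_7)+3\kappa(y_4+y_5)+2(1-\kappa)y_5\le0 .$$

This proves Proposition 5, and with it Theorem 1. ∎

## 5. A small sample suffices

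Like the protocols of [8, 13], the rule can be run on a sample whose size does not depend on $n$.

**Corollary 7.** Let $0<\varepsilon\le0.1$ and $0<\eta<1$. Draw $N\ge8\varepsilon^{-2}\ln(m^3/\eta)$ voters independently and uniformly, and run the rule on this sample. For every underlying pseudometric, with probability at least $1-\eta$, the winner's social cost in the whole electorate is at most $D+11\varepsilon$ times the optimum.

*Proof.* For a triple $(a,c,b)$, let $H_v=X_v+Y_v-2\kappa F(X_v,Y_v)$. We have $|X_v+Y_v|\le\alpha+\beta$ and $0\le F(X_v,Y_v)\le\alpha+\beta$. So $H_v$ lies in an interval of length $4(\alpha+\beta)$.

Apply Hoeffding's inequality and a union bound over the at most $m^3$ triples. With probability at least $1-\eta$, for every triple, the population mean of $H$ exceeds its sample mean by at most $\varepsilon(\alpha+\beta)$. Assume this event.

If a triple satisfies the hypothesis of Proposition 5 in the sample, then (1) and (2) give
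$$\mathrm{SC}(a)-D\cdot\mathrm{SC}(b)\le\varepsilon\bigl(d(a,c)+d(c,b)\bigr).\tag{5}$$
Also, $d(p,q)\le\mathrm{SC}(p)+\mathrm{SC}(q)$ for all candidates $p,q$.

If $c\to b$ in the sample, then (5) for the triple $(c,c,b)$ gives
$$\mathrm{SC}(c)\le\frac{D+\varepsilon}{1-\varepsilon}\,\mathrm{SC}(b)\le3\,\mathrm{SC}(b).$$
Substituting this into (5), we find that whenever $a$ reaches $b$ in the sample,
$$\mathrm{SC}(a)\le\frac{D+7\varepsilon}{1-\varepsilon}\,\mathrm{SC}(b)\le(D+11\varepsilon)\,\mathrm{SC}(b).\qquad∎$$

## 6. Larger groups: proof of Theorem 2

### 6.1 Upper bounds

Fix a $k$-transcript with $k\ge3$, and put $h=1/(k-1)$. For candidates $p,q$, define
$$\delta(p,q)=\sup\left(\{0\}\cup\left\{\frac{\mathrm{SC}_d(p)-\mathrm{SC}_d(q)}{d(p,q)}:\ d\text{ consistent},\ d(p,q)>0\right\}\right).$$
Since $d(p,q)\le\mathrm{SC}(p)+\mathrm{SC}(q)$, every consistent pseudometric satisfies
$$\mathrm{SC}(p)\le\left(1+\frac{2\delta(p,q)}{1-\delta(p,q)}\right)\mathrm{SC}(q)\qquad\text{whenever }\delta(p,q)<1.\tag{6}$$

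The next lemma says that if the transcript leaves open which of two candidates is better, then their costs are close.

**Lemma 8.** If $\delta(p,q)>0$ and $\delta(q,p)>0$, then $\delta(p,q)+\delta(q,p)\le h$.

*Proof.* Take consistent $d,d'$ with $\mathrm{SC}_d(p)>\mathrm{SC}_d(q)$ and $\mathrm{SC}_{d'}(p)<\mathrm{SC}_{d'}(q)$. Put
$$Z_v=\frac{d(v,p)-d(v,q)}{d(p,q)}\in[-1,1],$$
and define $Z'_v$ from $d'$ in the same way. Their means satisfy $\bar Z>0>\bar Z'$. It suffices to show that $\bar Z-\bar Z'\le h$.

For $s\in(0,1]$, let $f(s)$ and $f'(s)$ be the $\lceil sn\rceil$-th smallest entries of $Z$ and $Z'$. Let $\rho$ be the fraction of voters who individually choose $p$ over $q$. Both $f$ and $f'$ are nonpositive on $(0,\rho]$ and nonnegative on $(\rho,1]$.

We use systematic sampling [11] from both ends of the interval, with a common offset. For $\xi\in(0,1)$, let $A_\xi$ consist of

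- the points $(\xi+j)h$, for $j=0,1,\dots$, that are less than $\rho$, and
- the points $1-(\xi+j)h$, for $j=0,1,\dots$, that are greater than $\rho$.

Discard the finitely many $\xi$ for which $A_\xi$ contains a multiple of $1/n$. We have
$$|A_\xi|=\lceil\rho/h-\xi\rceil+\lceil(1-\rho)/h-\xi\rceil<1/h+2,$$
so $|A_\xi|\le k$. Put
$$S(\xi)=\sum_{s\in A_\xi}f(s),\qquad S'(\xi)=\sum_{s\in A_\xi}f'(s).$$

*Claim 1. For uniform $\xi$, the mean of $S$ is $\bar Z/h$, and any two values of $S$ differ by at most 1. The same holds for $S'$ and $\bar Z'$.*

For $\tau\in(0,1)$, let $\ell^+_\tau$ and $\ell^-_\tau$ be the fractions of voters with $Z_v>\tau$ and with $Z_v<-\tau$. Counting the points of $A_\xi$ in the two corresponding end intervals gives
$$S(\xi)=\int_0^1\Bigl(\lceil\ell_\tau^+/h-\xi\rceil-\lceil\ell_\tau^-/h-\xi\rceil\Bigr)\,d\tau .$$
For fixed $\tau$, the integrand has mean $(\ell^+_\tau-\ell^-_\tau)/h$ over $\xi$. It is always an integer at distance less than 1 from that mean, so it varies by at most 1. Integrating over $\tau$ proves the claim.

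*Claim 2. No $\xi$ has $S(\xi)>0>S'(\xi)$.*

Take $s\in A_\xi$ and let $i=\lceil sn\rceil$. At least $n-i+1$ voters have $Z_v\ge f(s)$, and at least $i$ voters have $Z'_v\le f'(s)$. So some voter has both properties. Choose one such voter for each $s\in A_\xi$.

If $S(\xi)>0>S'(\xi)$, these voters form a group of size at most $k$ that strictly prefers $q$ under $d$ and strictly prefers $p$ under $d'$. This is impossible, since both pseudometrics are consistent with the same transcript.

To finish, note that $S'$ has negative mean, so $S'(\xi)<0$ for some $\xi$. At that point $S(\xi)\le0$ by Claim 2, so $S\le1$ everywhere by Claim 1. Hence
$$\bar Z/h\le\Pr[S>0].$$
Symmetrically, $-\bar Z'/h\le\Pr[S'<0]$. The two events are disjoint by Claim 2, so $\bar Z-\bar Z'\le h$. ∎

Write $p\preceq q$ if $\delta(p,q)=0$, that is, if $\mathrm{SC}(p)\le\mathrm{SC}(q)$ in every consistent pseudometric. This is a preorder. Let $U$ be its set of minimal elements: those $p$ for which $q\preceq p$ implies $p\preceq q$.

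Every candidate has an element of $U$ below it. So for each consistent pseudometric, $U$ contains an optimal candidate $b$.

For $p,q\in U$, the numbers $\delta(p,q)$ and $\delta(q,p)$ are both zero or both positive. Lemma 8 therefore gives
$$\delta(p,q)+\delta(q,p)\le h\qquad\text{for all }p,q\in U.\tag{7}$$

**Deterministic rule.** Output any $p\in U$. By (6) and (7), the distortion is at most
$$1+\frac{2h}{1-h}=1+\frac2{k-2}.$$

**Randomized rule.** The matrix $\delta(p,q)-\delta(q,p)$ on $U\times U$ is skew-symmetric. As with maximal lotteries [6], the minimax theorem gives a lottery $\pi$ on $U$ such that
$$\mathbb E_{p\sim\pi}\bigl[\delta(p,q)-\delta(q,p)\bigr]\le0\qquad\text{for all }q\in U.$$
Adding (7) gives $\mathbb E_{p\sim\pi}\,\delta(p,b)\le h/2$. Since also $\delta(p,b)\le h$ for every $p\in U$, inequality (6) bounds the distortion of $\pi$ by
$$1+\frac{h}{1-h}=1+\frac1{k-2}.$$

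### 6.2 Lower bounds

Take candidates $c_0,\dots,c_M$, with $M\ge2$. There are $M$ *strong* voters $s_1,\dots,s_M$ and $(k-1)M$ *mild* voters. For each $r\in\{0,\dots,M\}$, define
$$d_r(s_j,c_i)=\tfrac12+\mathbf 1[i<j],\qquad d_r(v,c_i)=\tfrac12+\frac{\mathbf 1[i>r]}{k-1}\quad\text{for mild }v .$$
Any two distinct voters, and any two distinct candidates, are at distance 1. All voter–candidate distances lie in $[\frac12,\frac32]$, so $d_r$ is a metric.

Consider the following transcript. For $i<i'$, a group chooses $c_{i'}$ over $c_i$ exactly when it contains some $s_j$ with $i<j\le i'$.

Such a voter $s_j$ prefers $c_{i'}$ by exactly 1. Every other strong voter is indifferent, and each mild voter prefers $c_i$ by an amount in $[0,\frac1{k-1}]$. Hence this one $k$-transcript is consistent with every $d_r$.

The social costs under $d_r$ are
$$\mathrm{SC}_r(c_i)=\frac12+\frac1k\left(\mathbf 1[i>r]+1-\frac iM\right).$$
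Thus $\mathrm{SC}_r(c_r)\le\frac{k+2}{2k}$, and
$$\mathrm{SC}_r(c_i)-\mathrm{SC}_r(c_r)=\frac{\Delta(i,r)}k,\qquad\text{where }\ \Delta(i,r)=\mathbf 1[i>r]+\frac{r-i}M .$$
So if, for some $r$, a rule's output $c_i$ satisfies $\mathbb E\,\Delta(i,r)\ge\Delta_0\ge0$, then its distortion is at least $1+2\Delta_0/(k+2)$.

**Deterministic rules.** We have $\Delta(0,M)=1$, and $\Delta(i,i-1)=1-1/M$ for $i\ge1$. Whichever candidate is chosen, we can take $\Delta_0=1-1/M$.

**Randomized rules.** For every $i$, the average of $\Delta(i,r)$ over $r$ is
$$\frac i{M+1}+\frac12-\frac iM\ \ge\ \frac12-\frac1{M+1}.$$
For any lottery, some $r$ therefore allows $\Delta_0=\frac12-\frac1{M+1}$.

Letting $M\to\infty$ gives both lower bounds and completes the proof of Theorem 2. ∎

## 7. What remains open

The exact value of $\mathrm{Det}_2\in[2,\,2.562]$ is unknown. With only two candidates it is 2 [13], but the two-candidate case is not the hardest for all $k$. With two candidates, choosing $p$ with $\delta(p,q)\le\delta(q,p)$ gives distortion at most $1+\frac2{2k-3}$, by Lemma 8 and (6). For $k\ge6$ this is strictly below the lower bound in Theorem 2.

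It is also open whether a randomized rule using only pairs can beat the lower bound of 2.1126 for randomized ranking-based rules. Theorem 2 shows that triples can.

## References

1. Y. Afek, E. Gafni, N. Linial. A king in every two consecutive tournaments. arXiv:1910.09684.
2. E. Anshelevich, O. Bhardwaj, E. Elkind, J. Postl, P. Skowron. Approximating optimal social choice under metric preferences. *Artificial Intelligence* 264, 2018.
3. Z. Cai, F. Frank, J. Hastings, P. Ramakrishnan, K. Wang, Q. Ye. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259.
4. M. Charikar, P. Ramakrishnan. Metric distortion bounds for randomized social choice. SODA 2022.
5. M. Charikar, P. Ramakrishnan, Z. Tan, K. Wang. Metric distortion for tournament voting and beyond. EC 2025.
6. P. C. Fishburn. Probabilistic social choice based on simple voting comparisons. *Review of Economic Studies* 51, 1984.
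7. V. Gkatzelis, D. Halpern, N. Shah. Resolving the optimal metric distortion conjecture. FOCS 2020.
8. A. Goel, M. Goyal, K. Munagala. Metric distortion of small-group deliberation. STOC 2025; revised version arXiv:2502.01380.
9. H. G. Landau. On dominance relations and the structure of animal societies III. *Bulletin of Mathematical Biophysics* 15, 1953.
10. J. Lin, C. Wang. Improved metric distortion bounds for deterministic weighted-tournament voting rules. arXiv:2608.15247.
11. W. G. Madow. On the theory of systematic sampling, II. *Annals of Mathematical Statistics* 20, 1949.
12. K. Munagala, K. Wang. Improved metric distortion for deterministic social choice rules. EC 2019.
13. K. Munagala, Q. Ye, I. Zhang. Deliberation via matching. arXiv:2511.00986.
14. B. Sands, N. Sauer, R. Woodrow. On monochromatic paths in edge-coloured digraphs. *Journal of Combinatorial Theory, Series B* 33, 1982.
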